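# Erasure cost of a quantum process at nonzero error: One-shot duality and work dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badhani *et al.* bounded the work needed to erase the logical output of a quantum gate, given its ancilla, in terms of the dynamical min-entropy. Their bound is exact at zero error. We determine the cost at every error $\mu$. It equals the negative dynamical min-entropy smoothed at radius $\sqrt\mu$, up to an optimal additive term $\log\frac1{1-\mu}$ that does not depend on any dimension. The term is absent when input and output have equal dimension and the cost is nonnegative. One unitary eraser attains this cost on all inputs, with a dimension-independent overhead. For $n$ uses of any finite-dimensional channel on arbitrarily entangled inputs, the cost is $-nS[\mathcal N]+\sqrt{nv_\mu}\,\Phi^{-1}(1-\mu)+O(\log n)$, with a single-letter dispersion $v_\mu$. We also find the error exponent at every work rate. The expansion extends to nontrivial output Hamiltonians and to the thermodynamic capacity of time-covariant channels.

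## I. Introduction

A quantum processor must reset its registers before reusing them, and Landauer's principle assigns a work cost to that step [2]. A memory correlated with the register lowers the cost, and an entangled memory can make it negative [3–5]. Throughout, work is measured in units of $k_BT\ln2$.

Badhani, Dhanuja, Choudhary, Anand and Das [1] posed this problem for a channel $\mathcal N$ whose input is chosen adversarially. For the resource-theoretic erasure cost at error $\mu$, they proved
$$\widetilde W^0_{\rm eras}[\mathcal N]=-S_{\min}[\mathcal N],\qquad \widetilde W^\mu_{\rm eras}[\mathcal N]\le-S_{\min}[\mathcal N]+\log(1-\mu).\tag{1}$$
They also showed that the protocol of [3], adapted to each input, uses work at most $-S^\varepsilon_{\min}[\mathcal N]+\Delta$, except with probability $\sqrt{12\varepsilon+2^{-\Delta/2}}$. At nonzero error these are upper bounds only.

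The leading order for many uses is known. Gour and Wilde related the smooth dynamical min-entropy to the channel entropy $S[\mathcal N]$ [6]. Faist, Berta and Brandão identified the work rate of a universal implementation with the thermodynamic capacity [7], and formation rates of athermal channels were found in [8]. Gao, Ji and Liu proved equipartition at fixed error in much greater generality, with a finite-block overhead $O(n^{2/3}\log n)$ relative to hypothesis testing [9]. Gour gave one-shot bounds on channel smoothing that involve a change of the error parameter [10].

Second-order expansions are known for states [11–13]. They were recently proved for entanglement-assisted coding and simulation of channels [14, 15], and these are the results closest to our expansion. They concern the mutual information of a channel, in which the comparison output state is optimized. For irreducibly covariant channels that problem and ours have the same second-order term. For coding, a logarithmic remainder is false in general, since terms of order $n^{1/3}$ occur [15, 16].

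*Problem setup.*— A gate acts on a logical input $A'$ and a pure ancilla. It defines an isometry $V:A'\to AE$, a channel $\mathcal N=\operatorname{tr}_EV(\cdot)V^\dagger$, and a complementary channel $\mathcal N^c=\operatorname{tr}_AV(\cdot)V^\dagger$. The eraser holds $A$ and $E$ and must reset $A$. It cannot access the reference $R$ that purifies the input. As in [1], the Hamiltonian of $A$ is trivial, except in Section V B.

*Main results.*— We replace (1) by the optimal two-sided relation (Theorem 1)
$$0\le-S^{\sqrt\mu}_{\min}[\mathcal N]-\widetilde W^\mu_{\rm eras}[\mathcal N]\le\log\frac1{1-\mu}.$$
The same quantity bounds from both sides the cost of a unitary eraser that does not know the input and must preserve $RE$ (Theorem 2). For $\mathcal N^{\otimes n}$ we determine both erasure costs, the preparation cost and the smooth dynamical min-entropy up to $O(\log n)$ (Theorem 3 and Corollary 1). No symmetry, uniqueness or full rank of the optimal input is assumed, and the dispersion may vanish. Proposition 2 gives the error exponent in terms of the Rényi dynamical entropies.

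*Organization.*— Section II fixes notation. Section III reduces erasure and smoothing to one optimization problem. Sections IV and V treat one use and many uses, Section VI gives examples, and Section VII concludes. Proofs are in the appendix.

## II. Preliminaries

*Notations.*— All systems are finite dimensional and $\log$ has base 2. We write $\|\cdot\|$ for the operator norm, $\pi$ for a maximally mixed state, and $\operatorname{Re}X=(X+X^\dagger)/2$. The standard normal distribution function is $\Phi$. Identity factors are often omitted. For an input $\rho$, put $\omega_\rho=V\rho V^\dagger$ and $\sigma_\rho=\mathcal N^c(\rho)$.

A subchannel $\mathcal M$ is a completely positive, trace-nonincreasing map, and $\Gamma^{\mathcal M}$ is its unnormalized Choi operator. The fidelity is $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$. For maps, $F[\mathcal N,\mathcal M]=\min_\psi F(\mathcal N(\psi),\mathcal M(\psi))$, where $\psi_{RA'}$ ranges over pure states.

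*Dynamical entropies.*— Following [6],
$$S_{\min}[\mathcal N]=-\log\|\Gamma^{\mathcal N}\|,\qquad S[\mathcal N]=-\max_\rho\,[S(\rho)-S(\sigma_\rho)].$$
The smooth version $S^\varepsilon_{\min}[\mathcal N]$ is the maximum of $S_{\min}[\mathcal M]$ over channels with $F[\mathcal N,\mathcal M]\ge1-\varepsilon^2$. For $\alpha>1$, the sandwiched Rényi entropy $S_\alpha[\mathcal N]$ is additive and tends to $S_{\min}[\mathcal N]$ as $\alpha\to\infty$ [6]. By entropy duality [17],
$$S_\alpha[\mathcal N]=-\frac{\alpha}{\alpha-1}\log\max_{\rho,\sigma_E}Q_{1/\alpha}(\rho,\sigma),\qquad Q_s(\rho,\sigma)=\operatorname{tr}\omega_\rho^s(\mathbb 1\otimes\sigma)^{1-s}.\tag{2}$$

*Resource-theoretic costs.*— Let
$$\beta_\mu(\omega\|Z)=\min\{\operatorname{tr}\Lambda Z:0\le\Lambda\le\mathbb 1,\ \operatorname{tr}\Lambda\omega\ge1-\mu\}.$$
We use the costs in the entropic form given in [1], which builds on [5]:
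$$\widetilde W^\mu_{\rm eras}[\mathcal N]=\log\max_{\rho,\sigma_E}\beta_\mu(\omega_\rho\|\mathbb 1\otimes\sigma),\qquad \widetilde W^\varepsilon_{\rm prep}[\mathcal N]=-\inf_\psi S^{\downarrow,\varepsilon}_{\min}(A|R)_{\mathcal N(\psi)}.$$
Here $S^\varepsilon_{\min}(A|R)_\varphi$ is the largest $-\log\lambda$ such that $\tau_{RA}\le\lambda\,\sigma_R\otimes\mathbb 1_A$ for some state $\sigma_R$ and some subnormalized $\tau$ with $F(\tau,\varphi)\ge1-\varepsilon^2$. The variant $S^{\downarrow,\varepsilon}_{\min}$ uses $\tau_R$ in place of $\sigma_R$.

## III. Erasure and smoothing

Fix a positive definite operator $G$ on $A$. The setting of [1] is $G=\mathbb 1$, and other choices will encode Hamiltonians. For $L:A'\to AE$ define
$$\|L\|_G=\big\|\operatorname{tr}_A(G^{1/2}LL^\dagger G^{1/2})\big\|^{1/2}.$$
This is the operator norm of $G^{1/2}L$ rearranged into a matrix with rows indexed by $E$. It is therefore a norm, it is multiplicative under tensor products, and $\|LX\|_G\le\|L\|_G\|X\|$.

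Call $L$ *$\mu$-admissible* if $\|L\|\le1$ and $\operatorname{Re}V^\dagger L\ge\sqrt{1-\mu}$. Put
$$\lambda_\mu(V,G)=\min\{\|L\|_G^2:L\text{ is }\mu\text{-admissible}\}.$$

**Lemma 1.** *For $\mu\in[0,1)$, the number $\lambda_\mu(V,G)$ equals each of the following.*

*(a) The minimum of $\|\operatorname{tr}_AG\Lambda\|$ over $0\le\Lambda\le\mathbb 1_{AE}$ with $V^\dagger\Lambda V\ge1-\mu$.*

*(b) The maximum of $\beta_\mu(\omega_\rho\|G\otimes\sigma)$ over states $\rho$ and $\sigma$.*

*(c) The minimum of $\|G^{1/2}\Gamma^{\mathcal M}G^{1/2}\|$ over subchannels with $F[\mathcal N,\mathcal M]\ge1-\mu$.*

*(d) The least $\lambda$ such that $\mathcal T(\gamma_{A'})\le\lambda\gamma_E$ for a subchannel with $F[\mathcal N^c,\mathcal T]\ge1-\mu$. Here $\gamma_{A'},\gamma_E$ are any positive definite operators satisfying $V\gamma_{A'}=(G\otimes\gamma_E)V$.*

For $G=\mathbb 1$, form (b) is the erasure cost, and form (a) shows that one test serves all inputs. Form (c) is the dynamical min-entropy smoothed over subchannels. Form (d), with $\gamma_{A'}$ and $\gamma_E$ equal to identities, describes erasure that preserves $RE$.

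## IV. One-shot erasure and preparation costs

### A. Resource-theoretic costs

**Theorem 1.** *For every channel $\mathcal N_{A'\to A}$ and every $\mu\in[0,1)$,*
$$\widetilde W^\mu_{\rm eras}[\mathcal N]\le-S^{\sqrt\mu}_{\min}[\mathcal N]\le\widetilde W^\mu_{\rm eras}[\mathcal N]+\log\frac1{1-\mu}.$$
*The first inequality is an equality whenever $\widetilde W^\mu_{\rm eras}[\mathcal N]\ge\log(|A'|/|A|)$. The second is an equality for the completely depolarizing channel.*

The identity in (1) is the case $\mu=0$. The inequality in (1) corresponds to the particular admissible operator $L=\sqrt{1-\mu}\,V$.

The next result gives converses to Lemma 1 of [1] and to the preparation bound of [1].

**Proposition 1.** *For $0\le\varepsilon^2<\mu<1$,*
$$\widetilde W^\mu_{\rm eras}[\mathcal N]-\log\frac{1-\mu}{\mu-\varepsilon^2}\le-\inf_\psi S^\varepsilon_{\min}(A|R)_{\mathcal N(\psi)}\le\widetilde W^\varepsilon_{\rm prep}[\mathcal N]\le-S^\varepsilon_{\min}[\mathcal N].$$

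### B. Input-independent erasure: a thermodynamic approach

An *eraser* is a unitary $U:AEB_0A_0\to AEB_1A_1$. The bath $B_0$ starts maximally mixed, the battery $A_0$ starts in $|0\rangle$, and $B_1$ is discarded. The work used is $\log|A_0|-\log|A_1|$.

The eraser has error at most $\mu$ if, for every input $\psi_{RA'}$, the final state of $REAA_1$ has fidelity at least $1-\mu$ with $\mathcal N^c(\psi)\otimes|0\rangle\langle0|_{AA_1}$. In particular, the reset fails with probability at most $\mu$. Let $W^\mu_{\rm eras}[\mathcal N]$ be the infimum of the work over such erasers.

**Theorem 2.** *For $\mu\ge0$ and $\delta>0$ with $\mu+\delta<1$,*
$$\widetilde W^{\mu+\delta}_{\rm eras}[\mathcal N]\le W^{\mu+\delta}_{\rm eras}[\mathcal N]\le\widetilde W^\mu_{\rm eras}[\mathcal N]+2\log\frac2\delta.$$

Thus the work bound $-S^\varepsilon_{\min}[\mathcal N]+\Delta$ of [1] holds for a single eraser, with error $\varepsilon^2+2^{1-\Delta/2}$. No eraser of error $\varepsilon^2$ uses less than $-S^\varepsilon_{\min}[\mathcal N]+\log(1-\varepsilon^2)$.

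A universal conditional eraser was constructed from a hypothesis test in [7]. We use a short random-matrix construction instead. The new point is the two-sided identification of the optimal cost.

## V. Costs of many uses of a channel

### A. Work dispersion and error exponent

For an input state $\rho$, define
$$f(\rho)=S(\rho)-S(\sigma_\rho)+\operatorname{tr}\mathcal N(\rho)\log G,$$
$$v(\rho)=\operatorname{tr}\omega_\rho\big[\log(G\otimes\sigma_\rho)-\log\omega_\rho\big]^2-f(\rho)^2,$$
with logarithms taken on supports. Let $w=\max f$. Let $v_\mu$ be the largest value of $v$ on the maximizers of $f$ if $\mu\le1/2$, and the smallest if $\mu>1/2$. The proof shows that both are attained.

**Theorem 3.** *For every isometry $V$ and every $G>0$,*
$$\log\lambda_\mu(V^{\otimes n},G^{\otimes n})=nw+\sqrt{nv_\mu}\,\Phi^{-1}(1-\mu)+O(\log n),$$
*uniformly for $\mu$ in compact subsets of $(0,1)$.*

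Product inputs give the lower bound. The upper bound requires one operator that works on all entangled inputs. We build it as a contour integral of $(G\otimes\sigma_\rho)^zV\rho^{-z}$, a family familiar from the theory of recovery maps [18].

**Corollary 1.** *Take $G=\mathbb 1$ and $\mu\in(0,1)$. Evaluated on $\mathcal N^{\otimes n}$, each of $\widetilde W^\mu_{\rm eras}$, $W^\mu_{\rm eras}$, $\widetilde W^{\sqrt\mu}_{\rm prep}$ and $-S^{\sqrt\mu}_{\min}$ equals*
$$-nS[\mathcal N]+\sqrt{nv_\mu}\,\Phi^{-1}(1-\mu)+O(\log n).$$

Between the rate $-S[\mathcal N]$ and the zero-error rate $-S_{\min}[\mathcal N]$, the relevant quantity is the error exponent. Let $\mu_n(\nu)$ be the least $\mu$ with $\widetilde W^\mu_{\rm eras}[\mathcal N^{\otimes n}]\le n\nu$. By (1), it vanishes for $\nu\ge-S_{\min}[\mathcal N]$.

**Proposition 2.** *For $\alpha>1$ and $\mu\in(0,1)$,*
$$\widetilde W^\mu_{\rm eras}[\mathcal N]\le-S_\alpha[\mathcal N]+\frac1{\alpha-1}\log\frac1\mu.$$
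*For every $\nu<-S_{\min}[\mathcal N]$,*
$$\lim_{n\to\infty}-\frac1n\log\mu_n(\nu)=\sup_{\alpha>1}(\alpha-1)\big(\nu+S_\alpha[\mathcal N]\big).$$

### B. Nontrivial Hamiltonians

Theorem 3 also gives second-order expansions for three problems with Hamiltonians. Let $\gamma$ be the Gibbs state of $A$.

*Work extraction.*— Take $G=\gamma$. By Lemma 1(b) and the extraction theorem of [5], $-\log\lambda_\mu$ is the work extractable from $A$ with feedback from $E$, on the worst input.

*Formation.*— Take $G=\gamma^{-1}$. Then $\log\lambda_\mu$ is within $\log\frac1{1-\mu}$ of the $\sqrt\mu$-smooth max-relative entropy between $\mathcal N$ and the channel that always outputs $\gamma$, a quantity studied in [8]. This follows from Lemma 1(c) and the completion in Appendix B 2, with $\gamma$ replacing $\pi_A$.

*Thermodynamic capacity.*— A time-covariant channel $\mathcal E_{A'\to E}$ has a covariant dilation [7]. That is, $\mathcal E=\mathcal N^c$ with $V\gamma_{A'}=(G\otimes\gamma_E)V$ for some $G>0$, where $\gamma_{A'},\gamma_E$ are the Gibbs operators. By Lemma 1(d), $\log\lambda_\mu$ is the cost of a universal implementation by Gibbs-subpreserving maps, with error measured by worst-case infidelity. Moreover,
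$$f(\rho)=D(\mathcal E(\rho)\|\gamma_E)-D(\rho\|\gamma_{A'}),$$
so $w$ is the thermodynamic capacity of [7].

## VI. Examples

If $\mathcal N$ is injective as a linear map, any maximizer of $f$ gives $v_\mu$ (Appendix B 5). We take $G=\mathbb 1$.

*Depolarizing channel.*— Let the Pauli probabilities be $(\frac34,\frac1{12},\frac1{12},\frac1{12})$. Covariance and concavity of $f$ make $\pi$ optimal. This gives $w=\frac12\log3-1<0$ and $v_\mu=\frac34\log^23$. The bound (1) charges $\log\frac32$ per use. In fact work can be extracted at a positive rate for every fixed $\mu>0$.

*Amplitude damping.*— At damping probability $\frac12$, the optimal input is diagonal with excited population $1-2^{-1/2}$. Then
$$w=\log\frac{1+\sqrt2}2,\qquad v_\mu=(1-2^{-1/2})\log^2(1+\sqrt2).$$
The bound (1) again charges $\log\frac32$ per use.

*Two dispersions.*— Measure a qubit and, according to the outcome, prepare a state with spectrum $(\frac14,\frac14,\frac14,\frac14,0)$ or $(\frac12,\frac18,\frac18,\frac18,\frac18)$. Here $w=-2$, while $v_\mu=1$ for $\mu\le\frac12$ and $v_\mu=0$ for $\mu>\frac12$.

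## VII. Discussion

The thermodynamic meaning of the dynamical min-entropy found in [1] holds at every error, once the smoothing radius is set to $\sqrt\mu$. For many uses, entangling the inputs and hiding them from the eraser raises the cost by at most $O(\log n)$ above that of the worst known tensor-power input.

We have not determined the coefficient of $\log n$, and the implied constants depend on the channel. Theorem 2 does not bound the size of the bath. We also leave open the second-order term of the thermodynamic capacity without time covariance.

## Appendix A: Standard facts

**(F1) Uhlmann's theorem for maps** (cf. [19]). If $L$ is $\mu$-admissible, then $\mathcal M_L=\operatorname{tr}_EL(\cdot)L^\dagger$ has $F[\mathcal N,\mathcal M_L]\ge1-\mu$. Conversely, if a subchannel has $F[\mathcal N,\mathcal M]\ge1-\mu$, then $\mathcal M-\mathcal M_L$ is completely positive for some $\mu$-admissible $L$. The same holds with $A$ and $E$ exchanged.

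Indeed, let $L':A'\to A\tilde E$ dilate $\mathcal M$. On a pure input with marginal $\rho$, the root fidelity is $\max_X\operatorname{Re}\operatorname{tr}\rho V^\dagger XL'$, over contractions $X:\tilde E\to E$. This gives the first claim. For the second, the minimax theorem supplies one $X$ for all $\rho$, and we take $L=XL'$.

**(F2) Testing duality.** For $\mu\in(0,1)$, semidefinite duality gives
$$\beta_\mu(\omega\|Z)=\max_{t\ge0}\,[t(1-\mu)-\operatorname{tr}(t\omega-Z)_+].$$

**(F3) Smooth entropy duality** [17]. If $\psi$ purifies $\rho$, then
$$-S^\varepsilon_{\min}(A|R)_{\mathcal N(\psi)}=\min_\tau\max_\sigma\log F(\tau_{AE},\mathbb 1\otimes\sigma_E),$$
where $\tau$ is subnormalized and $F(\tau,\omega_\rho)\ge1-\varepsilon^2$.

**(F4) Chernoff and Hoeffding bounds** [20]. For $X,Z\ge0$ and $s\in(0,1)$,
$$\operatorname{tr}X-\operatorname{tr}(X-Z)_+\le\operatorname{tr}X^sZ^{1-s}.$$
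If $\omega$ is a state, tests $\Lambda_n$ satisfy $\operatorname{tr}\Lambda_nZ^{\otimes n}\le2^{n\nu}$, and $\nu<\nu'<\log\operatorname{tr}Z$, then
$$\limsup_n-\tfrac1n\log\operatorname{tr}(\mathbb 1-\Lambda_n)\omega^{\otimes n}\le\sup_{\alpha>1}\big[(\alpha-1)\nu'-\alpha\log\operatorname{tr}\omega^{1/\alpha}Z^{1-1/\alpha}\big].$$

**(F5) Haagerup–Thorbjørnsen bound** [21]. Let $a_k$ be finitely many matrices of one rectangular shape. Let $Y_k$ be independent $N\times N$ matrices with independent centered complex Gaussian entries of variance $1/N$. Almost surely,
$$\limsup_{N\to\infty}\Big\|\sum_ka_k\otimes Y_k\Big\|\le\Big\|\sum_ka_k^\dagger a_k\Big\|^{1/2}+\Big\|\sum_ka_ka_k^\dagger\Big\|^{1/2}.$$

## Appendix B: Detailed proofs

### 1. Proof of Lemma 1

(a) If $L$ is admissible, then $\Lambda=LL^\dagger$ is feasible with the same objective value. Indeed, for unit vectors $x$,
$$\|L^\dagger Vx\|\ge|\langle x,L^\dagger Vx\rangle|\ge\sqrt{1-\mu}.$$
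Conversely, given a feasible $\Lambda$, put $L=\Lambda V(V^\dagger\Lambda V)^{-1/2}$. This is $\Lambda^{1/2}$ times an isometry, so $LL^\dagger\le\Lambda$. Also $V^\dagger L=(V^\dagger\Lambda V)^{1/2}\ge\sqrt{1-\mu}$.

(b) Let $\lambda^*$ be the value in (b). A test feasible in (a) is feasible for every $\rho$, so $\lambda^*\le\lambda_\mu$. For the reverse inequality, consider the compact convex set of tests with $\operatorname{tr}_AG\Lambda\le\lambda^*$. For each $\rho$, minimax in $(\Lambda,\sigma)$ gives a member with $\operatorname{tr}\Lambda\omega_\rho\ge1-\mu$. Minimax in $(\Lambda,\rho)$ then gives one member that works for all $\rho$.

(c) The operators $G^{1/2}\Gamma^{\mathcal M_L}G^{1/2}$ and $\operatorname{tr}_A(G^{1/2}LL^\dagger G^{1/2})$ are complementary marginals of the vector $\sum_i|i\rangle\otimes G^{1/2}L|i\rangle$. They have the same norm, and (F1) gives the claim.

(d) By (F1), the value in (d) is the minimum of $\|\gamma_E^{-1/2}L\gamma_{A'}^{1/2}\|_{\mathbb 1}^2$ over admissible $L$. This norm, the norm $\|L\|_G$, and the convex admissible set are all invariant under
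$$L\mapsto(G\otimes\gamma_E)^{it}L\gamma_{A'}^{-it}.$$
Averaging over $t$ restricts both minimizations to operators with $L\gamma_{A'}=(G\otimes\gamma_E)L$. For these, $\gamma_E^{-1/2}L\gamma_{A'}^{1/2}=G^{1/2}L$. ∎

### 2. Proof of Theorem 1

Write $\lambda=\lambda_\mu(V,\mathbb 1)$, so that $\log\lambda=\widetilde W^\mu_{\rm eras}[\mathcal N]$. Lemma 1(c) gives the first inequality.

Let $L$ be optimal. Admissibility gives $L^\dagger L\ge1-\mu$. Taking $\operatorname{tr}_A$ of $\Gamma^{\mathcal M_L}\le\lambda$ then gives $\lambda|A|\ge1-\mu$. We use the completion of [10], namely the channel
$$\mathcal M=\mathcal M_L+\operatorname{tr}[(\mathbb 1-L^\dagger L)\,\cdot\,]\,\pi_A.$$
Adding a completely positive map does not lower the fidelity, and $\|\Gamma^{\mathcal M}\|\le\lambda+\mu/|A|\le\lambda/(1-\mu)$. This proves the second inequality. For the completely depolarizing channel, $L=\sqrt{1-\mu}\,V$ attains $\lambda=(1-\mu)/|A|$, while $S^{\sqrt\mu}_{\min}=\log|A|$.

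Now suppose $\lambda\ge|A'|/|A|$. Choose $J$ of maximal trace subject to $\Gamma^{\mathcal M_L}\le J\le\lambda$ and $\operatorname{tr}_AJ\le\mathbb 1$. If $\operatorname{tr}_AJ\ne\mathbb 1$, then
$$\dim\ker(\lambda-J)\le\operatorname{tr}J/\lambda<|A'|/\lambda\le|A|.$$
Take $x\ne0$ in the support of $\mathbb 1-\operatorname{tr}_AJ$. By counting dimensions, the space $x\otimes A$ contains a nonzero vector $y$ in the support of $\lambda-J$. Adding a small multiple of $|y\rangle\langle y|$ to $J$ preserves the constraints, which contradicts maximality. Hence $J$ is the Choi operator of a channel with fidelity at least $1-\mu$, and $\|J\|\le\lambda$. ∎

### 3. Proofs of Propositions 1 and 2

Take $G=\mathbb 1$, let $\rho,\sigma$ be optimal in Lemma 1(b), and put $Z=\mathbb 1\otimes\sigma$ and $\lambda=\lambda_\mu>0$. By (F2), there is $t>0$ such that $X=(t\omega_\rho-Z)_+$ satisfies
$$\lambda+\operatorname{tr}X=t(1-\mu),\qquad t\omega_\rho\le Z+X.\tag{3}$$

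*Proposition 1.* Let $\tau$ be optimal in (F3) for this $\rho$, with value $\log\lambda'$. The root fidelity is monotone and subadditive in each argument. With (3) and Cauchy–Schwarz, this gives
$$\sqrt{t(1-\varepsilon^2)}\le\sqrt{F(\tau,Z+X)}\le\sqrt{\lambda'}+\sqrt{\operatorname{tr}X}\le\sqrt{(1+\lambda'/\lambda)\,t(1-\mu)}.$$
Thus $\lambda'\ge\lambda(\mu-\varepsilon^2)/(1-\mu)$, which is the first inequality. The second follows from $S^{\downarrow,\varepsilon}_{\min}\le S^\varepsilon_{\min}$. The third, proved in [1], follows from $\mathcal M(\psi)\le\|\Gamma^{\mathcal M}\|\,\psi_R\otimes\mathbb 1$. ∎

*Proposition 2.* Put $s=1/\alpha$. By (3) and (F4),
$$\lambda^{1-s}(t\mu)^s\le\lambda+t\mu=t-\operatorname{tr}X\le t^sQ_s(\rho,\sigma).$$
Together with (2), this is the one-shot bound. Additivity of $S_\alpha$ then shows that the stated exponent is achievable.

For the converse, fix $\nu<\nu'<-S_{\min}[\mathcal N]\le\log|A|$. Apply (F4) to the tests of Lemma 1(a), for an arbitrary pair $\rho,\sigma$. The exponent is at most
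$$\inf_{\rho,\sigma}\sup_{\alpha>1}\big[(\alpha-1)\nu'-\alpha\log Q_{1/\alpha}(\rho,\sigma)\big].$$
The bracket is lower semicontinuous and convex in $(\rho,\sigma)$, by Lieb's concavity theorem. It is concave in $\alpha$, because $\log Q_s$ is convex in $s$. By minimax and (2), the expression equals $\sup_\alpha(\alpha-1)(\nu'+S_\alpha[\mathcal N])$. This is finite and convex for $\nu'<-S_{\min}[\mathcal N]$, hence continuous there. Let $\nu'\downarrow\nu$. ∎

### 4. Proof of Theorem 2

An eraser defines a contraction and a subchannel,
$$D=\langle0|_{AA_1}U|0\rangle_{A_0}V:A'B_0\to EB_1,\qquad\mathcal T=\operatorname{tr}_{B_1}D(\cdot\otimes\pi_{B_0})D^\dagger.$$
Its worst-case fidelity is $F[\mathcal N^c,\mathcal T]$, and its work is $\log(|B_1|/|B_0|)$. Since $\mathcal T(\mathbb 1)\le|B_1|/|B_0|$, Lemma 1(d) gives the lower bound.

Conversely, every contraction $D$ arises in this way. Take $|A_0|=2|B_1|$ and $|A_1|=2|B_0|$, and realize $DV^\dagger$ as a corner of a unitary.

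Let $L=\sum_a|a\rangle_A\otimes L_a$ attain $\lambda=\lambda_\mu(V,\mathbb 1)$. Choose positive integers $p,q$ with $q/p>4\lambda/\delta^2$. With $|B_0|=pN$ and $|B_1|=qN$, set
$$D_N=q^{-1/2}\sum_a\sum_{i\le q}\sum_{j\le p}L_a\otimes|i\rangle\langle j|\otimes Y_{aij}.$$
By (F5), almost surely $\limsup\|D_N\|\le1+\sqrt{\lambda p/q}<1+\delta/2$. So $D_N/(1+\delta/2)$ is eventually a contraction. By the law of large numbers, its subchannel converges to $(1+\delta/2)^{-2}\operatorname{tr}_AL(\cdot)L^\dagger$. By (F1), the limit has fidelity at least
$$(1-\mu)(1+\delta/2)^{-2}>1-\mu-\delta.$$
Some finite $N$ therefore gives an eraser of error at most $\mu+\delta$ and work $\log(q/p)$. Let $q/p\downarrow4\lambda/\delta^2$. ∎

### 5. Structure of the optimal inputs

From here on, $f$, $v$ and $w$ are defined with natural logarithms.

Call $V$ *indecomposable* if $\mathcal N^c(\mathbb 1)>0$ and there are no projectors $P\ne0,\mathbb 1$ on $A'$ and $P_E$ on $E$ with $P_EV=VP$. After discarding unused dimensions of $E$ and splitting repeatedly, every isometry is a direct sum of indecomposable isometries $V_j:A'_j\to AE_j$, with mutually orthogonal $E_j$.

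If $P_EV=VP$, then $P$ commutes with the range of $\mathcal N^\dagger$. An injective $\mathcal N$ therefore has a single block.

For $\tau>0$, define $M(\tau)=V^\dagger\ln(G\otimes\sigma_\tau)V-\ln\tau$.

**Lemma 2.** *Let $V$ be indecomposable and let $\rho$ be any maximizer of $f$. Then $\rho>0$. Put $v=v(\rho)$, $Y=\ln(G\otimes\sigma_\rho)$ and $K=V^\dagger Y^2V-(V^\dagger YV)^2\ge0$.*

*(a) $M(\rho)=w\mathbb 1$ and $v=\operatorname{tr}\rho K$.*

*(b) If $v=0$, then $\|V\|_G^2=e^w$.*

*(c) There is a Hermitian $\xi$ with $M(\rho+\theta\xi)=w-\theta(K-v)+O(\theta^2)$.*

*Proof.* Write $\sigma=\sigma_\rho$. Let $P$ and $P_E$ project onto the kernels of $\rho$ and $\sigma$. Since $\operatorname{tr}\rho V^\dagger P_EV=0$, we have $V^\dagger P_EV\le P$. Suppose $P\ne0$, and put $\rho_s=(1-s)\rho+sP/\operatorname{tr}P$. First-order perturbation of the zero eigenvalues gives
$$f(\rho_s)-f(\rho)=\Big(1-\frac{\operatorname{tr}V^\dagger P_EV}{\operatorname{tr}P}\Big)s\ln\frac1s+O(s).$$
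Maximality forces $V^\dagger P_EV=P$. Then $(P_EV-VP)^\dagger(P_EV-VP)=0$, contradicting indecomposability. So $\rho>0$, and hence $\sigma>0$.

(a) We have $f(\tau)=\operatorname{tr}\tau M(\tau)$, and the gradient of $f$ is $M(\tau)$. Stationarity gives $M(\rho)=w\mathbb 1$. It follows that
$$v=\|(YV-V\ln\rho-wV)\rho^{1/2}\|_2^2=\|(\mathbb 1-VV^\dagger)YV\rho^{1/2}\|_2^2=\operatorname{tr}\rho K.$$

(b) If $v=0$, then $YV=V(\ln\rho+w)$. Hence $e^{-w/2}V=(G\otimes\sigma)^{-1/2}V\rho^{1/2}$, and the right side has $G$-norm one.

(c) Let $\mathcal H$ be minus the derivative of $M$ at $\rho$. It is self-adjoint on Hermitian operators. Since $\operatorname{tr}\rho(K-v)=0$, the equation $\mathcal H\xi=K-v$ is solvable once we show $\ker\mathcal H\subseteq\mathbb R\rho$.

We use the quadratic forms of Lesniewski and Ruskai [22]. For $s>0$, put
$$q_s(\rho,\xi)=\max_x\big[2\operatorname{Re}\operatorname{tr}x\xi-\operatorname{tr}\rho(xx^\dagger+sx^\dagger x)\big].$$
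The unique maximizer solves $\rho x+sx\rho=\xi$. The identity $\int_0^\infty\frac{ds}{(a+sb)(1+s)}=\frac{\ln a-\ln b}{a-b}$ gives
$$\operatorname{tr}\xi\,\mathcal H\xi=\int_0^\infty\big[q_s(\rho,\xi)-q_s(\sigma,\mathcal N^c(\xi))\big]\frac{ds}{1+s}.$$
Let $y$ be the maximizer for $q_s(\sigma,\mathcal N^c(\xi))$, and insert $x=V^\dagger yV$ into $q_s(\rho,\xi)$. Since $xx^\dagger\le V^\dagger yy^\dagger V$ and $x^\dagger x\le V^\dagger y^\dagger yV$, the integrand is nonnegative.

If $\mathcal H\xi=0$, the continuous integrand vanishes at $s=1$, where $y$ is Hermitian. Because $\rho>0$, equality forces $x^2=V^\dagger y^2V$, that is, $yV=Vx$. It also forces $x$ to be the maximizer, so $\xi=\rho x+x\rho$. Now $V$ intertwines the spectral projectors of $x$ and $y$. Indecomposability makes $x$ scalar, and so $\xi\in\mathbb R\rho$. ∎

### 6. An admissible operator for tensor products

**Lemma 3.** *Fix finitely many indecomposable isometries with $v>0$, and a compact set of errors $\mu\in(0,1)$. There is a constant $C$ such that every product of $m\ge1$ of them satisfies*
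$$\ln\lambda_\mu\Big(\bigotimes_{i=1}^mV_i,G^{\otimes m}\Big)\le\sum_iw_i+\Big(\sum_iv_i\Big)^{1/2}\Phi^{-1}(1-\mu)+C\ln(m+1).$$

The construction uses a smooth version of Li's spectral cutoff [12]. Treating inputs far from the optimizer separately follows the classical strategy of [16, 23].

*Proof.* The constants $c,C>0$ below depend only on the fixed data. For bounded $m$, take $L$ to be the isometry itself. We may therefore assume that $m$ is large.

Replace $G$ on factor $i$ by $G_i=e^{-w_i}G$. This subtracts $\sum_iw_i$ from both sides and leaves $K_i$ unchanged, so we may assume $w_i=0$. Write $V=\bigotimes_iV_i$, and write $\|\cdot\|_G$ for the norm with weight $\bigotimes_iG_i$. Put
$$\mathbf K=\sum_iK_i,\qquad\mathbf v=\sum_iv_i\ge cm,\qquad x=m^{-1/2},\qquad\eta=m^{-1/2}\ln m.$$

*Step 1: Contour integrals.* For small real $\theta$, let $\rho_{i,\theta}=\rho_i+\theta\xi_i$ as in Lemma 2(c). Define
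$$V_{i,\theta}(z)=\big(G_i\otimes\mathcal N_i^c(\rho_{i,\theta})\big)^zV_i\,\rho_{i,\theta}^{-z},\qquad V_\theta(z)=\bigotimes_iV_{i,\theta}(z).$$
This function is entire, $V_\theta(0)=V$, and its operator norm depends only on $\operatorname{Re}z$. Direct substitution gives $\|V_\theta(z)\|_G=1$ when $\operatorname{Re}z=-\frac12$.

For real $h$, $b\ge1$ and $a\ne0$, set
$$I_a=\frac1{2\pi i}\int_{\operatorname{Re}z=a}e^{-hz+b^2z^2/2}\,V_\theta(z)\,\frac{dz}z.$$
By Cauchy's theorem there is an operator $L(\theta,h,b)$ equal to $-I_a$ for every $a<0$ and to $V-I_a$ for every $a>0$. Taking $a=-\frac12$ gives
$$\|L(\theta,h,b)\|_G^2\le e^{h+b^2/4}.\tag{4}$$
If $V_\theta(z)$ is replaced by the scalar $e^{z\ell}$, the same construction gives $g(\ell)=\Phi((h-\ell)/b)$.

With $u=z+\bar z'$, we have
$$V_{i,\theta}(z')^\dagger V_{i,\theta}(z)=\rho_{i,\theta}^{-\bar z'}\,\big[V_i^\dagger V_{i,\theta}(u)\big]\,\rho_{i,\theta}^{\bar z'}.\tag{5}$$
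The coefficient of $u$ in the bracket is $M_i(\rho_{i,\theta})$. At $\theta=0$, the coefficient of $u^2/2$ is $K_i$, by Lemma 2(a). So for bounded $u$,
$$V_i^\dagger V_{i,\theta}(u)=\mathbb 1-u\theta(K_i-v_i)+\tfrac12u^2K_i+O(|u|\theta^2+|u|^2|\theta|+|u|^3).\tag{6}$$

*Step 2: Inputs with atypical variance.* Take $z=z'=x+it$, with $t$ any real number. The conjugation in (5) is uniformly bounded and changes $K_i$ by $O(x+|t|)$. Using $\mathbb 1+X\le e^X$ for Hermitian $X$, we obtain
$$V_{i,\theta}(z)^\dagger V_{i,\theta}(z)\le\exp\big[-2x\theta(K_i-v_i)+C_0(x\theta^2+x|\theta t|+x^2)\big].\tag{7}$$
Fix $\kappa=1/C_0$ and $\delta=\sqrt{4\eta/\kappa}$. Let $P_\pm$ be the spectral projectors onto $\pm(\mathbf K-\mathbf v)>m\delta$, and put $P_0=\mathbb 1-P_+-P_-$.

Tensoring (7) with $\theta=\pm\kappa\delta$ gives
$$\|V_\theta(x+it)P_\pm\|\le Ce^{\sqrt m(-\kappa\delta^2+\delta|t|)/2}=Cm^{-2}e^{\sqrt m\,\delta|t|/2}.$$
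Define $L_\pm=L(\pm\kappa\delta,h,b)$ with $h=-\sqrt m\ln m$ and $b^2=2\sqrt m\ln m$. On the contour $a=x$ we have $|e^{-hz}/z|\le m^{3/2}$ and $e^{b^2x^2/2}\le C$. The remaining Gaussian integral is at most $Ce^{m\delta^2/(8b^2)}=Ce^{1/(4\kappa)}$. Together with (4), this gives
$$\|(L_\pm-V)P_\pm\|\le Cm^{-1/2},\qquad\|L_\pm\|_G^2\le e^{-\frac12\sqrt m\ln m}.\tag{8}$$

*Step 3: Inputs with typical variance.* Let $r$ range over a fixed bounded interval. Put $\theta=r/(2\sqrt{\mathbf v})$ and $h=r\sqrt{\mathbf v}$. Let $\operatorname{Re}z=-x$, and let either $\operatorname{Re}z'=-x$ or $z'=0$. Then $|\theta|\le C|u|$. For $|z|,|z'|\le1$, Eqs. (5) and (6) give
$$V_{i,\theta}(z')^\dagger V_{i,\theta}(z)=\big[\mathbb 1+O(|u|^2(|z|+|z'|))\big]\,e^{-u\theta(K_i-v_i)+u^2K_i/2}.\tag{9}$$
The tensor product of the exponentials is
$$\Xi(u)=e^{-u\theta(\mathbf K-\mathbf v)+u^2\mathbf K/2}.$$
We have $|\operatorname{Re}u|\le2x$ and $\operatorname{Re}(u^2)=2(\operatorname{Re}u)^2-|u|^2$. Also $0\le\mathbf K\le Cm$, and $\mathbf K\ge\mathbf v/2$ on the range of $P_0$. Therefore
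$$\|\Xi(u)\|\le C,\qquad\|\Xi(u)P_0\|\le Ce^{-\mathbf v|u|^2/4}.$$
The tensor product of the brackets in (9) differs from $\mathbb 1$ by at most $e^{Cm|u|^2(|z|+|z'|)}-1$. Hence there is a constant $t_0>0$ such that, for $|z|,|z'|\le t_0$,
$$\big\|[V_\theta(z')^\dagger V_\theta(z)-\Xi(u)]P_0\big\|\le C(|z|+|z'|)\,e^{-cm|u|^2}.\tag{10}$$
Taking $z=z'=-x$ in (9) also shows that $\|V_\theta(z)\|\le C$ on the whole line $\operatorname{Re}z=-x$.

Define $L_0=L(\theta,h,b)$, now with $b^2=8t_0^{-2}\ln m$. On the contour $z=-x+it$, the scalar weight has modulus at most $Ce^{-b^2t^2/2}/|z|$. Its integral is $O(\ln m)$, and the part with $|z|>t_0$ is $O(1/m)$.

Write $V^\dagger L_0P_0$ as a single contour integral and $L_0^\dagger L_0P_0$ as a double one. In each, replace the operator kernel by $\Xi(u)$. The region outside the range of (10) contributes an error $O(m^{-1}\ln m)$. Inside it, the error is $O(m^{-1/2})$ for the single integral. For the double integral it is at most
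$$C\iint_{|t|,|t'|\le t_0}\Big(\frac1{|z|}+\frac1{|z'|}\Big)e^{-cm(t-t')^2}\,dt\,dt'=O(\eta).$$

On an eigenspace $\mathbf K=k$ inside the range of $P_0$, we have $\Xi(u)=\mathbb E\,e^{uZ}$, where $Z$ is normal with mean $-\theta(k-\mathbf v)$ and variance $k$. By Fubini's theorem, the two replaced integrals equal $\mathbb E\,g(Z)$ and $\mathbb E\,g(Z)^2$.

Both $g$ and $g^2$ differ from the indicator of $(-\infty,h]$ by $O(b)$ in $L^1(\mathbb R)$, and $Z$ has density $O(m^{-1/2})$. So both expectations are within $O(\eta)$ of
$$\Pr[Z\le h]=\Phi\Big(r\,\frac{k+\mathbf v}{2\sqrt{k\mathbf v}}\Big)=\Phi(r)+O(\delta^2).$$
The choice of $\theta$ has cancelled the term linear in $k-\mathbf v$. Since $\delta^2=O(\eta)$, we conclude, with $p=\Phi(r)$, that
$$V^\dagger L_0P_0=pP_0+O(\eta),\qquad L_0^\dagger L_0P_0=pP_0+O(\eta)\tag{11}$$
in operator norm.

*Step 4: Assembly.* Set
$$L=p^{-1/2}L_0P_0+L_+P_++L_-P_-.$$
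By (8), $L=p^{-1/2}L_0P_0+V(\mathbb 1-P_0)+O(\eta)$. The first relation in (11) bounds the cross term $(\mathbb 1-P_0)V^\dagger L_0P_0$ by $O(\eta)$. Thus
$$L^\dagger L=\mathbb 1+O(\eta),\qquad V^\dagger L=\sqrt p\,P_0+(\mathbb 1-P_0)+O(\eta).$$
By (4) and (8), $\|L\|_G^2\le m^Ce^{r\sqrt{\mathbf v}}$.

Choose $r=\Phi^{-1}(1-\mu)+C'\eta$ with $C'$ large. Then $L/(1+C\eta)$ is $\mu$-admissible. This choice of $r$ adds $C'\eta\sqrt{\mathbf v}=O(\ln m)$ to the logarithm of the cost. ∎

### 7. Proofs of Theorem 3 and Corollary 1

Put $r=\Phi^{-1}(1-\mu)$ and $\lambda=\lambda_\mu(V^{\otimes n},G^{\otimes n})$.

*Upper bound.* Decompose $V=\bigoplus_jV_j$ into indecomposable blocks, with data $\rho_j,w_j,v_j$ from Lemma 2. Then $V^{\otimes n}$ is the direct sum of the products $V_{j_1}\otimes\dots\otimes V_{j_n}$. These have orthogonal input spaces and orthogonal environment spaces. A direct sum of admissible operators is therefore admissible, and its $G$-norm is the largest of the individual norms.

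In each product, use $V_j$ itself on the factors with $v_j=0$, by Lemma 2(b). Apply Lemma 3 to the other factors. This gives
$$\ln\lambda\le\max_{j_1,\dots,j_n}\Big[\sum_iw_{j_i}+r\Big(\sum_iv_{j_i}\Big)^{1/2}\Big]+O(\ln n).$$

Let $w'=\max_jw_j$. Among the blocks with $w_j=w'$, let $v'_\mu$ be the largest $v_j$ if $r\ge0$ and the smallest if $r<0$. If exactly $k$ factors have $w_{j_i}<w'$, the bracket is at most $nw'+r\sqrt{nv'_\mu}-ck+C\sqrt k$. Hence
$$\ln\lambda\le nw'+r\sqrt{nv'_\mu}+O(\ln n).\tag{12}$$

*Lower bound.* We use the Nussbaum–Szkoła distribution [24]. Fix any state $\rho$, and write
$$\Omega=\omega_\rho^{\otimes n}=\sum_ap_a|a\rangle\langle a|,\qquad Z=(G\otimes\sigma_\rho)^{\otimes n}=\sum_bq_b|b\rangle\langle b|.$$
Let $\ell=\ln(q_b/p_a)$ with probability $p_a|\langle a|b\rangle|^2$. This is a sum of $n$ independent, identically distributed bounded variables with mean $f(\rho)$ and variance $v(\rho)$.

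For the optimal test of Lemma 1(a) and any $t>0$,
$$\mu+t\lambda\ge\operatorname{tr}\Omega(\mathbb 1-\Lambda)^2+t\operatorname{tr}Z\Lambda^2\ge\mathbb E\,\frac1{1+e^{-\ell}/t}.$$
The last step minimizes $p_a|\langle a|b\rangle-y|^2+tq_b|y|^2$ over each entry $y=\langle a|\Lambda|b\rangle$. Taking $t=1/(\sqrt n\,\lambda)$ gives
$$\Pr[\ell\ge\ln(n\lambda)]\le\mu+3n^{-1/2}.$$
Apply the Berry–Esseen theorem if $v(\rho)>0$. If $v(\rho)=0$, then $\ell$ is constant. In both cases,
$$\ln\lambda\ge nf(\rho)+r\sqrt{nv(\rho)}-\ln n-O(1).\tag{13}$$

A suitable block optimizer $\rho=\rho_j$ in (13) matches (12). Comparing (12) with (13) for arbitrary $\rho$ shows first that $w=w'$, and then that $v_\mu=v'_\mu$. All estimates are uniform on compact sets of $\mu$. This proves Theorem 3.

For $G=\mathbb 1$, Theorem 3 and Lemma 1(b) give the expansion of $\widetilde W^\mu_{\rm eras}$, and Theorem 1 gives that of $-S^{\sqrt\mu}_{\min}$. The function $\mu\mapsto\sqrt{v_\mu}\,\Phi^{-1}(1-\mu)$ is locally Lipschitz, including at $\mu=\frac12$. Shifting the error by $n^{-1/2}$ therefore changes the second-order term by $O(1)$. With this shift, Theorem 2 and Proposition 1 give the expansions of $W^\mu_{\rm eras}$ and $\widetilde W^{\sqrt\mu}_{\rm prep}$. ∎
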